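\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\vr}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ball}{\mathbf{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\cz}{\mathcal{Z}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\fs}{\mathsf{s}}
\newcommand{\ft}{\mathsf{t}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
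\numberwithin{equation}{section}

\begin{document}

\title[The compact domination problem]{The compact domination problem in the non-commutative setting}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Call an operator $T$ compactly dominated if $0 \leq T \leq S$ for some compact $S$. Let each of $X_0, \ldots, X_n$ be a $C^*$-algebra, the predual of a von Neumann algebra, a non-commutative $L_p$ or function space, or a Banach lattice. We determine exactly when all products of compactly dominated operators $X_0 \to \cdots \to X_n$ are compact. The case $n=1$ contains the theorem of Oikhberg and Spinu on $C^*$-algebras, and those of Dodds--Fremlin and Wickstead on lattices. In particular, for $1<p<\infty$ and $1 \leq q<\infty$, the Dodds--Fremlin theorem holds for operators $L_p(\M) \to L_q(\cn)$ if and only if $\M$ or $\cn$ is of type $I$. Also, a $C^*$-algebra is of type $I$ if and only if every compactly dominated operator on it has a compact square.
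\end{abstract}

\maketitle

\section{Preliminaries}

\subsection{Introduction}\label{ss:intro}

By an \emph{ordered Banach space} (OBS) we mean a real Banach space $X$ with a closed cone $X_+$ which is generating ($X = X_+ - X_+$) and normal (order intervals are norm bounded). The dual $X^\star$ is then an OBS too, each $x \in X$ is a difference of two positive elements of norm at most $C\|x\|$, and positive operators are automatically bounded \cite{BR}. We call $X$ \emph{order continuous} if its order bounded increasing sequences converge in norm. An operator $T$ between OBSs is \emph{compactly dominated} if $0 \leq T \leq S$ for some compact operator $S$.

The compact domination problem asks when such operators, or their products, have to be compact. For Banach lattices the answers are classical. By the theorem of Dodds and Fremlin \cite{DF}, a compactly dominated $T : X \to Y$ is compact if $X^\star$ and $Y$ are order continuous. Wickstead \cite{Wi} found all pairs of lattices for which this conclusion holds. Aliprantis and Burkinshaw \cite{AB} showed that the cube of a compactly dominated operator is always compact. For squares, see \cite{AB}, \cite{Wi2}, \cite{AN}.

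We study the problem for the following spaces, which we call \emph{standard}.
\begin{enumerate}
\item[(a)] Banach lattices.
\item[(b)] $C^*$-algebras.
\item[(c)] Non-commutative function spaces over a von Neumann algebra $\M$ with a normal faithful semi-finite trace $\tau$. These are the Banach spaces $\ce$ of $\tau$-measurable operators with $L_1(\tau) \cap \M \subset \ce \subset L_1(\tau) + \M$, which are $\M$-bimodules and satisfy $\|axb\|_\ce \leq \|a\| \|x\|_\ce \|b\|$ (see \cite{OS}, \cite{deP}). No symmetry is assumed.
\item[(d)] The Haagerup spaces $L_p(\M)$, $1 \leq p < \infty$, over an arbitrary von Neumann algebra $\M$ \cite{Te}. They include the predual $\M_\star = L_1(\M)$.
\end{enumerate}

The closest earlier work is that of Oikhberg and Spinu \cite{OS}. Their main theorem says that all compactly dominated operators from a $C^*$-algebra $\A$ to a $C^*$-algebra $\B$ are compact if and only if $\A$ is scattered (that is, $\A^{\star\star}$ is atomic) or $\B$ is compact (a $c_0$-sum of algebras $K(H)$). They also give partial results for preduals and function spaces, where the positive statements need an atomic algebra. Their result on weak compactness \cite[Theorem 2.5.1]{OS} gives compact squares on $C^*$-algebras with the Dunford--Pettis property. These are the algebras without infinite dimensional irreducible representations (see \cite{OS2}). For the completely positive order, versions of the Dodds--Fremlin theorem are due to Neuhardt \cite{Ne} and to Dodds and de Pagter \cite{DdP}.

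Theorem \ref{thm:main} below solves the problem for all standard spaces, and for products of every length. Besides order continuity and atomicity, the answer involves a condition which every lattice satisfies: being of type $I$. To see why, take anticommuting symmetries $(s_k)$ in a $II_1$ factor. Since $\|\sum \alpha_k s_k\| = \|\alpha\|_2$ for real $\alpha$, the infinite rank projection
$$
Px = \tau(x) \one + \sum_k \tau(x s_k) s_k
$$
satisfies $0 \leq P \leq 2 \tau(\cdot) \one$. The positivity of $P$ goes back to Effros and St{\o}rmer \cite{ES}. Spin systems have been used to detect the type of an algebra in connection with Dunford--Pettis properties \cite{Bu}, \cite{MP}, \cite{BP2} and contractive projections \cite{BP}. We show that a version of $P$ lives on every standard space which is not of type $I$, and that non-commutativity creates no other obstruction.

The rest of Section 1 develops the tools. Subsection \ref{ss:charts} isolates a structure common to all standard spaces. Subsections \ref{ss:forms} and \ref{ss:oc} contain the compactness arguments, and Subsection \ref{ss:spin} the material for counterexamples. The main theorem is proved in Subsection \ref{ss:main}, and its $m$-positive and completely positive versions in Subsection \ref{ss:cp}. Section \ref{sec:misc} makes the criteria explicit for function spaces which are not order continuous, and mentions a variant of the problem that we leave open.

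As in \cite{OS}, $\ball(X)$ is the unit ball of $X$, a star $^\star$ indicates Banach space duality, and $^*$ is the involution. A complex space with an involution is viewed as an OBS through its self-adjoint part, and operators are complexified when necessary. We write $g \otimes u$ for the operator $z \mapsto g(z) u$, and $(\delta_k)_{k \geq 1}$ for the unit vector basis of the real spaces $\ell_1$, $\ell_2$, $c_0$. Basic facts on von Neumann algebras can be found in \cite{Tak}.

\subsection{Order intervals as images of $C^*$-algebras}\label{ss:charts}

We say that an OBS $X$ is \emph{$C^*$-ordered} if it is equipped with the following data (zero algebras are allowed).
\begin{enumerate}
\item[(A1)] For each $x \in X_+$, a unital $C^*$-algebra $\A_x$ and a positive operator $\iota_x : \A_x \to X$, such that $\iota_x \one = x$ and $\iota_x [0,\one]$ is dense in $[0,x]$.
\item[(A2)] For each $f \in X^\star_+$, a von Neumann algebra $\B_f$ and a positive operator $\kappa_f : \B_f \to X^\star$, such that $\kappa_f \one = f$ and $\kappa_f [0,\one] = [0,f]$.
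\item[(A3)] For each such pair $(x,f)$, a Hilbert space $H$, a vector $\xi \in H$, and unital representations $\pi$ of $\A_x$ and $\rho$ of $\B_f$ on $H$, such that $\rho$ is normal, $\rho(\B_f) = \pi(\A_x)'$, and
$$
\la \iota_x a, \kappa_f b \ra = \la \pi(a) \rho(b) \xi, \xi \ra \qquad (a \in \A_x, \ b \in \B_f).
$$
\end{enumerate}

\begin{proposition}\label{prop:standard}
Every standard space is $C^*$-ordered.
\end{proposition}

\begin{proof}
Let $X$ be a Banach lattice. By Kakutani's theorems, there is a lattice isomorphism $\iota_x$ from some $\A_x = C(K)$ onto the ideal generated by $x$, with $\iota_x \one = x$. There is also a lattice homomorphism $q : X \to L_1(\mu)$ with dense range, such that $f(z) = \int qz \, d\mu$, where $\mu$ is a direct sum of finite measures. Take $\B_f = L_\infty(\mu)$ and $\kappa_f = q^\star$. For (A3), let $d\nu = qx \, d\mu$, $H = L_2(\nu)$ and $\xi = \one$, and let $\rho(b)$ and $\pi(a)$ be the multiplications by $b$ and $q(\iota_x a)/qx$. Being a unital lattice homomorphism, $\pi$ is multiplicative. By the continuity of the lattice operations, $q[0,x]$ is dense in $[0,qx]$. Hence $\pi(\A_x)''$ is the maximal abelian algebra $L_\infty(\nu) = \rho(\B_f)$.

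In the remaining cases we take
$$
\A_x = \M, \qquad \iota_x a = x^{1/2} a x^{1/2},
$$
where in case (b) $\M$ denotes the unitization of $X$. Let $0 \leq z \leq x$. In case (b), $z$ is the limit of $\iota_x\big((x+\vr)^{-1/2} z (x+\vr)^{-1/2}\big)$ as $\vr \to 0$, which gives (A1). In cases (c) and (d) we use the Douglas factorization: there is a unique $a \in \M$ with $z^{1/2} = a x^{1/2}$ and $a = a \supp x$, and it is a contraction. (In case (d), $a$ belongs to $\M$ because, by uniqueness, it is fixed by the dual action.) Thus
\begin{equation}\label{eq:douglas}
z = \iota_x(a^* a) = a x a^* .
\end{equation}
This gives (A1) again. In case (c) it also shows that any measurable $z$ with $0 \leq z \leq x$ belongs to $X$.

Let $V$ be $X$ in case (b), the set of measurable $v$ with $v^* v \in X$ in case (c), and $L_{2p}(\M)$ in case (d). Then $V$ is a left $\M$-module, and $w^* v \in X$ for $v, w \in V$. Let $H_f$ be the Hilbert space obtained from $V$ and the form $\la v, w \ra = f(w^* v)$. Left multiplication defines a representation $\pi_f$ of $\M$ on $H_f$. Put $\B_f = \pi_f(\M)'$. We claim that each $b \in \B_f$ determines a functional $\kappa_f b \in X^\star$ with
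\begin{equation}\label{eq:kappa}
(\kappa_f b)(w^* v) = \la b v, w \ra \qquad (v, w \in V).
\end{equation}
In case (b) this is part of the GNS construction. In cases (c) and (d), for $b \geq 0$ and $z \in X_+$, set $(\kappa_f b)(z) = \la b z^{1/2}, z^{1/2} \ra$. If $z = z_1 + z_2$ with $z_i \geq 0$, factor $z_i^{1/2} = a_i z^{1/2}$ as above. Then $a_1^* a_1 + a_2^* a_2 = \supp z$. As $b$ commutes with $\pi_f(a_i)$, it follows that $\kappa_f b$ is additive on $X_+$, so it extends to a positive functional. The polar decomposition gives \eqref{eq:kappa} for $v = w$, and polarization gives the general case.

Clearly $\kappa_f$ is positive and $\kappa_f \one = f$. If $0 \leq g \leq f$, then the form $g(w^* v)$ is represented by a positive contraction $b \in \B_f$, and $g = \kappa_f b$. This proves (A2). Finally, (A3) holds with $H = H_f$, $\pi = \pi_f$, $\rho$ the identity map, and $\xi = x^{1/2}$.
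\end{proof}

Standard spaces will always carry the data constructed in this proof. A positive functional $\varphi$ on a $C^*$-algebra $\A$ is said to be \emph{of type $I$} (\emph{atomic}) if its GNS algebra $\pi_\varphi(\A)''$ is of type $I$ (atomic). We say that a $C^*$-ordered space $X$ is \emph{of type $I$} (\emph{scattered}) if all the functionals $f \circ \iota_x$, with $x \in X_+$ and $f \in X^\star_+$, are of type $I$ (atomic).

In the setting of (A3), let $\cn = \pi(\A_x)''$, and let $c$ be the smallest central projection of $\cn$ which fixes $\xi$. The GNS algebras of the functionals $f \circ \iota_x$ and $b \mapsto \la x, \kappa_f b \ra$ are isomorphic to $\cn c$ and $\cn' c$, respectively. Hence, if one of these two functionals is of type $I$, so is the other.

\begin{proposition}\label{prop:dictionary}
$(1)$ A Banach lattice $X$ is always of type $I$. It is scattered if and only if $X^\star$ is atomic.

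$(2)$ For a $C^*$-algebra, ``type $I$'' and ``scattered'' have their usual meanings.

$(3)$ Suppose $X$ is $L_p(\M)$, or an order continuous function space over $\M$. Then $X$ is of type $I$ (scattered) if and only if $\M$ is a type $I$ (atomic) von Neumann algebra.
\end{proposition}

General function spaces are handled in Proposition \ref{prop:function}.

\begin{proof}
(1) The GNS algebras are the algebras $L_\infty(\nu)$ from the preceding proof. They are all atomic exactly when all the algebras $L_\infty(\mu)$ are, and the latter are the principal ideals of $X^\star$.

(2) The functional $f \circ \iota_x$ is given by the vector $x^{1/2}$ of the GNS space $H_f$, and such vectors span a dense subspace. So our condition says that $\pi_f(\M)''$ is of type $I$ (atomic) for each $f$. Equivalently, $X^{\star\star}$ is of type $I$ (atomic).

(3) The functionals $f \circ \iota_x$ are normal. For $L_p(\M)$ this follows from the description of the dual. For a function space, $a_\lambda \uparrow a$ implies $\iota_x a_\lambda \uparrow \iota_x a$, and order continuity makes this net converge in norm. Thus every GNS algebra in question is isomorphic to a direct summand of $\M$. Conversely, any non-zero central projection $c$ supports a non-zero $x \in X_+$. If $f(x) > 0$, the corresponding summand is a non-zero summand of $\M c$.
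\end{proof}

\subsection{Compactness on order intervals}\label{ss:forms}

Let $(Z,W)$ be one of the pairs $(X,X^\star)$, $(X^\star,X)$. Each $w \in W_+$ defines a seminorm on $Z$:
$$
\|z\|_w = \sup \{ |\la z, w' \ra| : 0 \leq w' \leq w \}.
$$
We shall use the symmetry principle behind Schauder's theorem: for a bounded function on a product $K \times L$, the rows form a totally bounded subset of $\ell_\infty(L)$ if and only if the columns form a totally bounded subset of $\ell_\infty(K)$.

A bounded bilinear form on a product $\A \times \B$ of $C^*$-algebras is \emph{compact} if the associated operator $\B \to \A^\star$ is. We write $0 \leq \ft \leq \fs$ if $0 \leq \ft(a,b) \leq \fs(a,b)$ for all positive $a$ and $b$. An operator $U : X \to Y$ between $C^*$-ordered spaces is \emph{interval compact} if $U[0,x]$ is $\| \cdot \|_g$-totally bounded for all $x \in X_+$ and $g \in Y^\star_+$. By (A1) and (A2), this means that all the forms
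\begin{equation}\label{eq:form}
(a,b) \mapsto \la U \iota_x a, \kappa_g b \ra \qquad (a \in \A_x, \ b \in \B_g)
\end{equation}
are compact.

\begin{proposition}\label{prop:interval}
Suppose $X$ and $Y$ are $C^*$-ordered spaces.
\begin{enumerate}
\item If $X$ is scattered, then the identity of $X$ is interval compact.
\item If $X$ or $Y$ is of type $I$, then every compactly dominated operator from $X$ to $Y$ is interval compact.
\end{enumerate}
\end{proposition}

We deduce this from two lemmas, in which $\A$ and $\B$ are unital $C^*$-algebras and $\A \odot \B$ is their algebraic tensor product.

\begin{lemma}\label{lem:tensor}
Suppose $\ft$ and $\fs$ are bounded forms on $\A \times \B$, and both $\ft$ and $\fs - \ft$ define positive functionals on the $*$-algebra $\A \odot \B$. If $\fs$ is compact, then so is $\ft$.
\end{lemma}

\begin{proof}
Let $H$ be the Hilbert space obtained from $\A \odot \B$ and $\la v, w \ra = \fs(w^* v)$. Since $|\ft(v)|^2 \leq \ft(\one) \fs(v^* v)$, there is $\eta \in H$ with $\ft(a,b) = \la a \otimes b, \eta \ra$. The tensors $a \otimes b$ with $\|a\|, \|b\| \leq 1$ are bounded in $H$. Approximating $\eta$ by finite sums $\sum a_i \otimes b_i$, we see that $\ft$ is a norm limit of the compact forms $\sum_i \fs(a_i^* a, b_i^* b)$.
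\end{proof}

\begin{lemma}\label{lem:typeI}
Suppose $0 \leq \ft \leq \fs$ are forms on $\A \times \B$, the form $\fs$ is compact, and the functional $\varphi = \fs(\cdot, \one)$ is of type $I$. Then $\ft$ is compact.
\end{lemma}

\begin{proof}
Extend both forms to $\A^{\star\star} \times \B$, normally in the first variable. This preserves the inequalities and the compactness of $\fs$. For a projection $e \in \A^{\star\star}$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:cut}
\|\psi - \psi(e \cdot e)\| \leq 2 \varphi(\one)^{1/2} \varphi(\one - e)^{1/2} \qquad (0 \leq \psi \leq \varphi).
\end{equation}
This applies to $\psi = \ft(\cdot, b)$ for all $b \in [0,\one]$. The central support of $\varphi$ is a sum of orthogonal abelian projections, so $\varphi(\one - e)$ can be made arbitrarily small with $e$ a finite sum of such projections. It therefore suffices to prove that $\ft$ is compact on $e_1 \A^{\star\star} e_2 \times \B$, for abelian projections $e_1$ and $e_2$.

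Let $\cz$ be the center of $\A^{\star\star}$. Abelian projections with the same central support are equivalent. Hence the unit ball of $e_1 \A^{\star\star} e_2$ equals $\ball(\cz) v$ for some partial isometry $v$. Write $v$ as a linear combination of four positive elements. We are left to show that $\ft_h(z,b) = \ft(zh,b)$ is compact on $\cz \times \B$ whenever $h \geq 0$.

Define $\fs_h$ in the same way. It is compact, and $0 \leq \ft_h \leq \fs_h$. If $w = \sum p_i \otimes b_i$, with orthogonal projections $p_i \in \cz$, then $w^* w = \sum p_i \otimes b_i^* b_i$. So $\ft_h$ and $\fs_h - \ft_h$ are non-negative at $w^* w$. As elements with finite spectrum are dense in $\cz$, both functionals are positive on $\cz \odot \B$. Now apply Lemma \ref{lem:tensor}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:interval}]
(1) For $b \in [0,\one]$, the functional $(\kappa_f b) \circ \iota_x$ lies in $[0,\varphi]$, where $\varphi = f \circ \iota_x$ is atomic. Applying \eqref{eq:cut} with $e$ a finite sum of minimal projections, we see that $[0,\varphi]$ is compact.

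(2) Let $0 \leq T \leq S$ with $S$ compact, and let $\ft$ and $\fs$ be the forms \eqref{eq:form} of $T$ and $S$. If $X$ is of type $I$, then so is $\fs(\cdot,\one) = (S^\star g) \circ \iota_x$. If $Y$ is of type $I$, then so is $\fs(\one,\cdot) = \la Sx, \kappa_g \, \cdot \, \ra$, by the observation preceding Proposition \ref{prop:dictionary}. In either case Lemma \ref{lem:typeI} applies, possibly with the variables exchanged.
\end{proof}

\subsection{Compactness in order continuous spaces}\label{ss:oc}

Order continuity lets us pass from the seminorms $\| \cdot \|_w$ to the norm.

\begin{proposition}\label{prop:oc}
Suppose $X$ is $C^*$-ordered, $(Z,W)$ is $(X,X^\star)$ or $(X^\star,X)$, and $Z$ is order continuous. If $u \in Z_+$, and $K \subset [0,u]$ is $\| \cdot \|_w$-totally bounded for each $w \in W_+$, then $K$ is relatively compact.
\end{proposition}

We need two facts about a bounded set $L$ in the dual of a $C^*$-algebra $\A$. By Pfitzner's theorem \cite{Pf}, $L$ is relatively weakly compact if every sequence of pairwise orthogonal self-adjoint contractions in $\A$ tends to $0$ uniformly on $L$. By Akemann's criterion \cite[Theorem III.5.4]{Tak}, every $\sigma$-strongly null sequence of projections in $\A^{\star\star}$ then tends to $0$ uniformly on $L$.

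\begin{proof}
Let $j : \A \to Z$ be $\iota_u$ or $\kappa_u$, as appropriate, and put $L = \{ w \circ j : w \in \ball(W)_+ \}$. If $(a_k)$ are orthogonal self-adjoint contractions, then the partial sums of $\sum j|a_k|$ are bounded above by $u$. Hence $\| j|a_k| \| \to 0$, and $L$ is relatively weakly compact.

Suppose $K$ is not relatively compact. Then there are $\gamma > 0$, a sequence $(z_k)$ in $K$, and $w_{kl} \in \ball(W)_+$, such that $|\la z_k - z_l, w_{kl} \ra| \geq 2\gamma$ for $k < l$. Put
$$
w = \sum_{k<l} 2^{-k-l} w_{kl}, \qquad \varphi = w \circ j, \qquad L_0 = \{ w_{kl} \circ j : k < l \}.
$$
We claim that, for $C$ large enough, $\dist(\psi, [0, C\varphi]) < \gamma$ for all $\psi \in L_0$.

Take any $C_i \to \infty$ and $\psi_i \in L_0$, and let $e_i \in \A^{\star\star}$ be the support of $(\psi_i - C_i \varphi)_+$. Since $\psi_i$ is dominated by a multiple of $\varphi$, we have $e_i \leq \supp \varphi$. Moreover, $C_i \varphi(e_i) \leq \psi_i(e_i) \leq \|u\|$. Thus $e_i \to 0$ $\sigma$-strongly, and $\|(\psi_i - C_i \varphi)_+\| \leq \psi_i(e_i) \to 0$. This shows that
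$$
\lim_{C \to \infty} \sup_{\psi \in L_0} \|(\psi - C\varphi)_+\| = 0 .
$$
The next step is a version of a lemma of Datta and Renner \cite{DR}. Let $\chi = C\varphi$ and $\omega = (\psi - \chi)_+$, so that $\psi \leq \chi + \omega$. In the GNS spaces, the map
$$
\pi_\chi(a) \xi_\chi \oplus \pi_\omega(a) \xi_\omega \mapsto \pi_\psi(a) \xi_\psi
$$
extends to a contractive intertwiner $U : H_\chi \oplus H_\omega \to H_\psi$. The vector $U(\xi_\chi \oplus 0)$ is within $\|\omega\|^{1/2}$ of $\xi_\psi$, and the functional it defines belongs to $[0,\chi]$. Hence
$$
\dist(\psi, [0,\chi]) \leq 2 \|u\|^{1/2} \|\omega\|^{1/2} + \|\omega\| ,
$$
which proves the claim.

Now apply (A3) to the pair formed by $u$ and $w$. It provides a representation $\theta$ of $\A$ (either $\pi$ or $\rho$) with $\varphi = \la \theta(\cdot) \xi, \xi \ra$. Every $\psi' \in [0,\varphi]$ equals $\la \theta(\cdot) t \xi, \xi \ra$ for a positive contraction $t \in \theta(\A)'$. The range of the other representation is weakly dense in $\theta(\A)'$. By Kaplansky's density theorem, $|\psi'(a)| \leq \|ja\|_w$ for self-adjoint $a$. Together with the claim, this gives $|\psi(a)| \leq C \|ja\|_w + \gamma$ for all $\psi \in L_0$ and $a \in [-\one,\one]$. As $z_k - z_l$ lies in the closure of $j[-\one,\one]$, we get $\|z_k - z_l\|_w \geq \gamma/C$ for all $k < l$. This contradicts the assumption on $K$.
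\end{proof}

\begin{remark}\label{rem:oc}
The first paragraph of the proof shows that an order continuous $C^*$-ordered space has weakly compact order intervals. The converse holds too, since a weakly convergent increasing sequence converges in norm, by Mazur's theorem and normality. So, by \cite[Proposition 1.3.3]{OS}, a $C^*$-algebra is order continuous exactly when it is compact. Reflexive standard spaces and their duals are order continuous. So are preduals of von Neumann algebras, because their norm is additive on the cone.
\end{remark}

\subsection{Spin systems and Rademacher systems}\label{ss:spin}

Let $E$ be a Banach space and $X$ an OBS. We call $J : E \to X$ \emph{majorizing} if there is $u \in X_+$ with $\pm J\alpha \leq \|\alpha\| u$ for all $\alpha \in E$. We call $Q : X \to E$ \emph{cone summing} if there is $g \in X^\star_+$ with $\|Qz\| \leq g(z)$ for all $z \in X_+$. If $Q : X \to E$ and $J : E \to Y$ are such operators, then
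\begin{equation}\label{eq:rankone}
0 \leq g \otimes u + JQ \leq 2 g \otimes u .
\end{equation}

\begin{proposition}\label{prop:systems}
Suppose $X$ is a $C^*$-ordered space.
\begin{enumerate}
\item If $X$ is not of type $I$, there exist a majorizing $J : \ell_2 \to X$ and a cone summing $Q : X \to \ell_2$, such that $QJ$ is the identity.
\item If $X$ is not scattered, there exist a majorizing $J : \ell_1 \to X$ and a cone summing $Q : X \to c_0$, such that $QJ$ is the formal inclusion.
\end{enumerate}
\end{proposition}

We rely on a theorem of Haagerup and St{\o}rmer \cite[Theorem 11.1]{HS}: a $\sigma$-finite von Neumann algebra without type $I$ summand has a faithful normal state whose centralizer is of type $II_1$. It produces a spin system in $\pi(\A_x)''$. The following lemma moves the whole system into $\A_x$ at once. Its proof adapts the patching argument of Arveson \cite{Ar}.

\begin{lemma}\label{lem:lift}
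Suppose $\pi$ is a unital representation of a unital $C^*$-algebra $\A$ on $H$, $\eta \in H$ is a unit vector, and $\sigma : \ell_2 \to \pi(\A)''_{sa}$ is a linear contraction. For each $\vr > 0$ there is a linear contraction $v : \ell_2 \to \A_{sa}$ such that
$$
\big| \big\la (\pi(v\alpha) - \sigma\alpha) t \eta, \eta \big\ra \big| \leq 4 \vr \|\alpha\| \|t\| \qquad (\alpha \in \ell_2, \ t \in \pi(\A)').
$$
\end{lemma}

\begin{proof}
We omit $\pi$ when elements of $\A$ act on $H$. Let $H_0$ be the smallest closed subspace which contains $\eta$ and is invariant under all $\sigma \delta_k$. It is separable.

The algebra $\pi(\A)''$ is isomorphic to a direct summand of $\A^{\star\star}$, and $B(E,\A_{sa})^{\star\star} = B(E,\A_{sa}^{\star\star})$ isometrically for finite dimensional $E$ \cite{De}. Therefore $\sigma$ lies in the closure of $\{ \pi v : v \in \ball(B(\ell_2,\A_{sa})) \}$ for the pointwise weak operator topology. By convexity, the same is true for the pointwise strong operator topology. Choose contractions $v_i : \ell_2 \to \A_{sa}$ with
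$$
\lim_i (v_i \alpha) \zeta = (\sigma \alpha) \zeta \qquad (\alpha \in \ell_2, \ \zeta \in H_0).
$$

Consider the $C^*$-algebra of bounded families $\mathbf{d} = (d_{il})_{i<l}$ in $\A$. Let $\D$ be the unital $C^*$-subalgebra generated by the families $\mathbf{a}_k = (v_i \delta_k)_{i<l}$ and $\mathbf{b}_k = (v_l \delta_k)_{i<l}$. Let $\I$ be the closed ideal of $\D$ generated by the elements $\mathbf{a}_k - \mathbf{b}_k$. If $\mathbf{d}$ is a word in the generators of $\D$, then, as $l > i \to \infty$, the vectors $d_{il} \eta$ converge to the corresponding word in the operators $\sigma \delta_k$, applied to $\eta$. Consequently,
\begin{equation}\label{eq:null}
\lim_{i \to \infty} \sup_{l > i} \|d_{il} \eta\| = 0 \qquad (\mathbf{d} \in \I).
\end{equation}
The ideal $\I$ has an approximate unit which is quasi-central in $\D$ \cite{Ar}. Hence, for each $m$, we can find a positive contraction $\mathbf{p}_m \in \I$ such that, with $\mathbf{q}_m = (\one - \mathbf{p}_m^2)^{1/2}$,
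$$
\| \mathbf{p}_m \mathbf{a}_k \mathbf{p}_m + \mathbf{q}_m \mathbf{b}_k \mathbf{q}_m - \mathbf{a}_k \| \leq 2^{-m} \qquad (k \leq m).
$$
By \eqref{eq:null}, there are $i_1 < i_2 < \ldots$ such that $\|(\mathbf{p}_m)_{il} \eta\| \leq 2^{-m} \vr$ for $l > i \geq i_m$. Let $p_m$ and $q_m$ be the entries of $\mathbf{p}_m$ and $\mathbf{q}_m$ at $(i_m, i_{m+1})$, and relabel $v_{i_m}$ as $v_m$. Then $p_m^2 + q_m^2 = \one$, $\|\eta - q_m \eta\| \leq \|p_m \eta\| \leq 2^{-m} \vr$, and
\begin{equation}\label{eq:patch}
\| p_m (v_m \delta_k) p_m + q_m (v_{m+1} \delta_k) q_m - v_m \delta_k \| \leq 2^{-m} \qquad (k \leq m).
\end{equation}

Put $d_1 = \one$, $d_{m+1} = q_m d_m$, and
$$
w_m \alpha = \sum_{l<m} d_l^* p_l (v_l \alpha) p_l d_l + d_m^* (v_m \alpha) d_m .
$$
Since $\sum_{l<m} d_l^* p_l^2 d_l + d_m^* d_m = \one$, each $w_m : \ell_2 \to \A_{sa}$ is a contraction. By \eqref{eq:patch}, $\|w_{m+1} \delta_k - w_m \delta_k\| \leq 2^{-m}$ for $m \geq k$. So $(w_m)$ converges pointwise in norm to a contraction $v$.

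Finally, $\|d_m \eta - \eta\| \leq \vr$, and therefore $\sum_{l<m} \|p_l d_l \eta\|^2 = 1 - \|d_m \eta\|^2 \leq 2\vr$. As $t$ commutes with $\pi(\A)$, these two estimates give
$$
| \la (w_m \alpha - v_m \alpha) t \eta, \eta \ra | \leq 4 \vr \|\alpha\| \|t\| .
$$
Let $m \to \infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:systems}]
Choose $x$ and $f$ so that $f \circ \iota_x$ is not of type $I$ in case (1), and not atomic in case (2). Take $H, \xi, \pi, \rho$ from (A3). As before, let $\cn = \pi(\A_x)''$, and let $c$ be the smallest central projection fixing $\xi$. Let $\rho^{-1} : \cn' \to \B_f$ be a normal $*$-homomorphism which is a right inverse of $\rho$.

(1) There is a non-zero central projection $c_1 \leq c$ such that $\cn c_1$ has no type $I$ summand. Let $e \leq c_1$ be the support in $\cn$ of the functional given by the vector $c_1 \xi$. Then $e \cn e$ is non-zero, $\sigma$-finite, and has no type $I$ summand. By the Haagerup--St{\o}rmer theorem, it has a normal state $\psi$ whose centralizer contains a sequence of anticommuting self-adjoint elements $s_k$ with $s_k^2 = e$. The vector $e\xi$ is separating for the action of $e \cn e$ on $\overline{e \cn e \xi}$. So $\psi$ is given by a unit vector $\eta$ of that space \cite[Theorem 7.2.3]{KR}.

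For $a \in \cn$ we have $\|a s_k \eta\|^2 = \psi(s_k a^* a s_k) = \|a \eta\|^2$. Thus $a \eta \mapsto a s_k \eta$ defines anticommuting symmetries $t_k$ of $\overline{\cn \eta}$. Extended by $0$ on the orthogonal complement, they belong to $\cn'$. The maps $\sigma \alpha = \sum \alpha_k s_k$ and $\sigma' \beta = \sum \beta_k t_k$ are isometries on $\ell_2$. As $\psi$ is a trace on its centralizer,
$$
\la (\sigma \alpha)(\sigma' \beta) \eta, \eta \ra = \psi\big( (\sigma \alpha)(\sigma \beta) \big) = \la \alpha, \beta \ra .
$$
Let $v : \ell_2 \to \A_x$ come from Lemma \ref{lem:lift}, with $\vr = 1/16$. Since $\eta \in \overline{\cn \xi}$, there is $a \in \A_x$ such that $\eta' = \pi(a) \xi$ is a unit vector with $\|\eta' - \eta\| \leq 1/8$. Define
$$
J_0 \alpha = \iota_x\big( a^* (v\alpha) a \big), \qquad \la Qz, \beta \ra = \la z, \kappa_f \rho^{-1} \sigma' \beta \ra .
$$
Then $\pm J_0 \alpha \leq \|\alpha\| \iota_x(a^* a)$, and $\|Qz\| \leq f(z)$ for $z \geq 0$. By (A3),
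$$
\la Q J_0 \alpha, \beta \ra = \la \pi(v\alpha) (\sigma' \beta) \eta', \eta' \ra .
$$
Hence $\|QJ_0 - I\| \leq 1/2$, and we can take $J = J_0 (QJ_0)^{-1}$.

(2) If $X$ is not of type $I$, compose the operators from (1) with the inclusions $\ell_1 \subset \ell_2 \subset c_0$. Otherwise, $\cn c$ is of type $I$ and not atomic, so its center has a diffuse summand. This summand contains a Rademacher sequence: a weak$^*$ null sequence of self-adjoint contractions $r_k$ with $\la r_k r_l \xi, \xi \ra = 0$ for $k \neq l$, and $\|r_k \xi\|^2 = \gamma > 0$ for all $k$. Put
$$
Q_0 z = \gamma^{-1} \big( \la z, \kappa_f \rho^{-1} r_l \ra \big)_l .
$$
For $z \geq 0$, the functional $b \mapsto \la z, \kappa_f b \ra$ is normal, by (A3) for the pair $(z,f)$. So $Q_0$ is a cone summing operator into $c_0$. By Kaplansky's theorem, there are self-adjoint contractions $a_k \in \A_x$ with $\pi(a_k) \xi$ so close to $r_k \xi$ that $\|Q_0 \iota_x a_k - \delta_k\| \leq 2^{-k-1}$. Then $G \delta_k = Q_0 \iota_x a_k$ defines an operator on $c_0$ with $\|G - I\| \leq 1/2$. Take $Q = G^{-1} Q_0$ and $J \delta_k = \iota_x a_k$.
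\end{proof}

\section{Main results on domination}

\subsection{Compactly dominated operators and their products}\label{ss:main}

Suppose $X_0, \ldots, X_n$ are $C^*$-ordered spaces, with $n \geq 1$. Let $\Lambda$ be the set obtained from $\{0, 1, \ldots, n\}$ by removing $0$ if $X_0^\star$ is not order continuous, and removing $n$ if $X_n$ is not order continuous.

\begin{theorem}\label{thm:main}
For $C^*$-ordered spaces $X_0, \ldots, X_n$, and in particular for standard ones, the following are equivalent.
\begin{enumerate}
\item Either $X_i$ is scattered for some $i \in \Lambda$, or $|\Lambda| \geq 2$ and $X_i$ is of type $I$ for some $i \in \Lambda$.
\item Whenever $0 \leq T_i \leq S_i : X_{i-1} \to X_i$ with $S_i$ compact $(1 \leq i \leq n)$, the product $T_n \cdots T_1$ is compact.
\item The same conclusion holds whenever all the $S_i$ have rank one.
\end{enumerate}
\end{theorem}

We list some special cases, using Proposition \ref{prop:dictionary} and Remark \ref{rem:oc}. First let $n = 1$.

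\begin{corollary}\label{cor:DF}
Suppose $X$ and $Y$ are standard spaces. All compactly dominated operators from $X$ to $Y$ are compact if and only if one of the following holds:
\begin{enumerate}
\item $X^\star$ is order continuous and $X$ is scattered;
\item $Y$ is order continuous and scattered;
\item $X^\star$ and $Y$ are order continuous, and $X$ or $Y$ is of type $I$.
\end{enumerate}
\end{corollary}

For two $C^*$-algebras, (2) says that $Y$ is compact, and (3) implies (2). So we recover the main theorem of \cite{OS}. For two lattices, we recover the theorems of \cite{DF} and \cite{Wi}. The type condition plays no role in either case, but it decides the following two.

\begin{corollary}\label{cor:Lp}
Suppose $\M$ and $\cn$ are von Neumann algebras, $\A$ is a $C^*$-algebra, $1 < p < \infty$, and $1 \leq q < \infty$.
\begin{enumerate}
\item All compactly dominated operators $L_p(\M) \to L_q(\cn)$ are compact if and only if $\M$ or $\cn$ is of type $I$.
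\item All compactly dominated operators $\A \to L_q(\cn)$ are compact if and only if $\A^{\star\star}$ or $\cn$ is of type $I$.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor:Cstar}
Suppose $\A_0, \ldots, \A_n$ are $C^*$-algebras, and $n \geq 2$. All products of compactly dominated operators $\A_0 \to \cdots \to \A_n$ are compact if and only if one of $\A_0, \ldots, \A_{n-1}$ is a type $I$ $C^*$-algebra, or $\A_n$ is compact.
\end{corollary}

We also obtain the exact scope of the Aliprantis--Burkinshaw theorem.

\begin{corollary}\label{cor:AB}
Suppose $X$ is a standard space.
\begin{enumerate}
\item If $X$ is of type $I$, then $T^3$ is compact for every compactly dominated $T : X \to X$. If, in addition, $X$ or $X^\star$ is order continuous (for instance, if $X$ is a $C^*$-algebra), then $T^2$ is compact.
\item If $X$ is not of type $I$, then some positive operator on $X$ is dominated by a rank one operator, and has an infinite dimensional space of fixed points. None of its powers is compact.
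\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from Theorem \ref{thm:main}. For (2), take the operator \eqref{eq:rankone} with $J$ and $Q$ from Proposition \ref{prop:systems}(1). It fixes every point of $J(\ell_2) \cap \ker g$.
\end{proof}

The proof of the theorem uses one more elementary fact.

\begin{lemma}\label{lem:subsequence}
Suppose $T : X \to Y$ is a compactly dominated operator between OBSs. Then every sequence in $T(\ball(X)_+)$ has a subsequence contained in an interval $[0,u]$.
\end{lemma}

\begin{proof}
Let $T \leq S$ with $S$ compact, and let $x_k \in \ball(X)_+$. Passing to a subsequence, assume $\|Sx_k - y\| \leq 2^{-k}$ for some $y \in Y_+$. Choose $y_k \in Y_+$ with $Sx_k - y \leq y_k$ and $\sum \|y_k\| < \infty$. Then $u = y + \sum y_k$ works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
$(1) \Rightarrow (2)$. The set $\Lambda$ consists of consecutive integers. By Proposition \ref{prop:interval}, there are $i, l \in \Lambda$ and a positive interval compact operator $U : X_i \to X_l$, where either $l = i$ and $U$ is the identity, or $l = i+1$ and $U = T_l$. Write $T_n \cdots T_1 = VUW$, with $W = T_i \cdots T_1$ and $V = T_n \cdots T_{l+1}$. An empty product is the identity. A non-empty one is compactly dominated, and so is its adjoint.

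We claim that the following two statements hold for each positive $g \in X_l^\star$. They are equivalent, by the symmetry principle.
\begin{enumerate}
\item[(i)] $UW(\ball(X_0)_+)$ is $\| \cdot \|_g$-totally bounded.
\item[(ii)] $(UW)^\star [0,g]$ is relatively compact.
\end{enumerate}
If $i \geq 1$, Lemma \ref{lem:subsequence} and the interval compactness of $U$ show that every sequence in $UW(\ball(X_0)_+)$ has a $\| \cdot \|_g$-Cauchy subsequence. This is (i). If $i = 0$, then $W$ is the identity and $X_0^\star$ is order continuous. The set $U^\star [0,g]$ lies in $[0, U^\star g]$, and by symmetry it is $\| \cdot \|_x$-totally bounded for each positive $x \in X_0$. Proposition \ref{prop:oc} gives (ii).

If $l < n$, combine (ii) with Lemma \ref{lem:subsequence} for $V^\star$. It follows that $(VUW)^\star$ is compact. If $l = n$, then $X_n$ is order continuous, and the whole product is $UW$. By Lemma \ref{lem:subsequence}, every sequence in $UW(\ball(X_0)_+)$ has an order bounded subsequence. By (i) and Proposition \ref{prop:oc}, it has a convergent one. So the product is compact in both cases.

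$(2) \Rightarrow (3)$ is trivial.

$(3) \Rightarrow (1)$. Suppose (1) fails. As in the examples of \cite{AB}, \cite{Wi} and \cite{OS}, we perturb rank one operators. We select majorizing operators $J_i$ into $X_i$, and cone summing operators $Q_i$ on $X_i$, as follows.

If $|\Lambda| \geq 2$, no $X_i$ with $i \in \Lambda$ is of type $I$. For these $i$ take $J_i : \ell_2 \to X_i$ and $Q_i : X_i \to \ell_2$ from Proposition \ref{prop:systems}(1). If $\Lambda = \{i\}$, then $X_i$ is not scattered. Take $J_i : \ell_1 \to X_i$ and $Q_i : X_i \to c_0$ from Proposition \ref{prop:systems}(2).

If $0 \notin \Lambda$, then $X_0^\star$ contains an order bounded increasing sequence which is not Cauchy. Taking differences, we find positive $f_k \in X_0^\star$ with order bounded partial sums and $\inf \|f_k\| > 0$. Then $Q_0 z = (f_k(z))_k$ defines a cone summing operator $Q_0 : X_0 \to \ell_1$.

If $n \notin \Lambda$, we similarly find positive $y_k \in X_n$ with order bounded partial sums and $\inf \|y_k\| > 0$. Then $J_n \delta_k = y_k$ defines a majorizing operator $J_n : c_0 \to X_n$. In particular $(y_k)$ is weakly null, and after passing to a subsequence we may assume that it is basic.

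In all cases the following properties hold.
\begin{itemize}
\item For $1 \leq i \leq n$, the target space of $Q_{i-1}$ is contractively included in the domain of $J_i$. Indeed, either both are $\ell_2$, or the first is $\ell_1$, or the second is $c_0$.
\item For $0 < i < n$, the operator $Q_i J_i$ is a formal inclusion.
\item The coordinates $f_k$ of $Q_0$ form a weak$^*$ null sequence with $\inf \|f_k\| > 0$.
\item Some bounded sequence $(h_k)$ in $X_n^\star$ is biorthogonal to $(J_n \delta_k)$.
\end{itemize}
Let $R_i = J_i Q_{i-1}$. By \eqref{eq:rankone}, there are positive $g_i$ and $u_i$ such that
$$
T_i = g_i \otimes u_i + R_i, \qquad S_i = 2 g_i \otimes u_i
$$
satisfy $0 \leq T_i \leq S_i$. Modulo finite rank operators, $T_n \cdots T_1$ equals $R_n \cdots R_1 = J_n Q_0$. The sequence $(J_n Q_0)^\star h_k = f_k$ has no norm convergent subsequence. Thus $T_n \cdots T_1$ is not compact, and (3) fails.
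\end{proof}

\subsection{$m$-positivity and complete positivity}\label{ss:cp}

The spaces of kinds (b), (c) and (d) consist of operators, so matrices over them are naturally ordered. The type condition survives at every finite matrix level, and disappears in the completely positive order.

\begin{theorem}\label{thm:cp}
Suppose $X_0, \ldots, X_n$ are standard spaces of kinds {\rm (b)}, {\rm (c)} or {\rm (d)}.
\begin{enumerate}
\item For each finite $m$, Theorem \ref{thm:main} remains true if the operators $T_i$ and $S_i - T_i$ are required to be $m$-positive.
\item If $T_i$ and $S_i - T_i$ are required to be completely positive, Theorem \ref{thm:main} holds with its first condition replaced by the following: either $X_i$ is scattered for some $i \in \Lambda$, or $|\Lambda| \geq 2$.
\end{enumerate}
\end{theorem}

For $n = 1$, the sufficiency of $|\Lambda| = 2$ in (2) is the completely positive Dodds--Fremlin theorem. For $L_p$ spaces and symmetric spaces, it is the subject of \cite{Ne} and \cite{DdP}.

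\begin{proof}
(1) The counterexamples above still work when each $R_i$ is replaced by $R_i/(2m)$. So it suffices to show that $\pm R \leq g \otimes u$ implies the $m$-positivity of $2m \, g \otimes u \pm R$.

Let $[z_{rs}]$ be a positive $m \times m$ matrix. After a congruence by an invertible scalar matrix, we may assume that $G = [g(z_{rs})]$ is a diagonal projection. If $h$ is the real or imaginary part of $z_{rs}$, then $\pm 2h \leq \lambda z_{rr} + \lambda^{-1} z_{ss}$ for all $\lambda > 0$. Also, $\pm h \leq z$ implies $\pm Rh \leq g(z) u$, because $2Rh = R(z+h) - R(z-h)$. Hence $\pm Rh \leq G_{rr} G_{ss} u$.

Now expand $[R z_{rs}]$ in the matrices $E_{rr}$, $E_{rs} + E_{sr}$ and $i(E_{rs} - E_{sr})$, where $r < s$. Since $\pm A \leq B$ and $\pm y \leq u$ imply $\pm A \otimes y \leq B \otimes u$, we obtain $\pm [R z_{rs}] \leq (2m-1) G \otimes u$, as required.

(2) Let $U : X \to Y$ be completely positive. We check that its form \eqref{eq:form} is positive on $\A_x \odot \B_g$. Given a finite sum $\sum a_r \otimes b_r$, the matrix $[U \iota_x(a_r^* a_s)]$ is positive. The entries $v_{ls}$ of its square root belong to the module $V$ associated with $Y$ in the proof of Proposition \ref{prop:standard}. By \eqref{eq:kappa},
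$$
\sum_{r,s} \la U \iota_x(a_r^* a_s), \kappa_g(b_r^* b_s) \ra = \sum_l \Big\| \sum_s b_s v_{ls} \Big\|_{H_g}^2 \geq 0 .
$$
Apply this to $T_i$ and $S_i - T_i$. By Lemma \ref{lem:tensor}, each $T_i$ is interval compact, whatever the types of the spaces. The proof of $(1) \Rightarrow (2)$ in Theorem \ref{thm:main} now gives sufficiency.

If the new condition fails, then $|\Lambda| \leq 1$, and the construction in Theorem \ref{thm:main} applies. Its operators $T_i$ and $S_i - T_i$ have the form $g \otimes u \pm \sum_k f_k \otimes y_k$, with $\pm f_k \leq g$ and $\pm y_k \leq u$. One of $i-1$ and $i$ lies outside $\Lambda$. In the first case the $f_k$ are positive, with partial sums below $g$. In the second the $y_k$ are positive, with partial sums below $u$. Our operators are the pointwise limits of
\begin{align*}
&\Big( g - \sum_{k \leq N} f_k \Big) \otimes u + \sum_{k \leq N} f_k \otimes (u \pm y_k) \\
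&\qquad = g \otimes \Big( u - \sum_{k \leq N} y_k \Big) + \sum_{k \leq N} (g \pm f_k) \otimes y_k .
\end{align*}
In either case, one side is a sum of rank one operators with positive factors. Hence $T_i$ and $S_i - T_i$ are completely positive.
\end{proof}

\section{Further results}\label{sec:misc}

\subsection{Function spaces without order continuity}

On a general function space the functionals $f \circ \iota_x$ may be singular, and the type of $\M$ does not settle the matter. For instance, $B(\ell_2)$ is not a type $I$ $C^*$-algebra. The conditions of Theorem \ref{thm:main} can nevertheless be read off the space.

\begin{proposition}\label{prop:function}
Suppose $\ce$ is a non-commutative function space over $(\M,\tau)$.
\begin{enumerate}
\item $\ce$ is scattered if and only if it is order continuous and $\M$ is atomic.
\item $\ce$ is of type $I$ if and only if its positive elements with abelian support projection span a dense subspace.
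\end{enumerate}
\end{proposition}

Let $\ce_0$ be the closure of the span in (2). If $y \geq 0$ has abelian support, then so does $a y a^*$ for $a \in \M$. By polarization, $\ce_0$ is an $\M$-bimodule. By \eqref{eq:douglas}, $0 \leq z \leq y \in \ce_0$ implies $z \in \ce_0$.

\begin{lemma}\label{lem:abelian}
If $(r_k)_{k \in \mathbb{Z}}$ are orthogonal abelian projections, and $y = \sum_k 2^k r_k$ belongs to $\ce$, then $y \in \ce_0$.
\end{lemma}

\begin{proof}
Let $c_k$ be the central support of $r_k$, and put $c = \bigwedge_m \bigvee_{l \geq m} c_l$. For every $k$ and $m$, the abelian projection $c r_k$ is subequivalent to $\sum_{l \geq m} r_l$, because the latter has central support at least $c$. As $y$ is $\tau$-measurable, $\tau(\sum_{l \geq m} r_l) \to 0$. Hence $c r_k = 0$ for all $k$, and $c = 0$.

It follows that $c_k = \sum_{i \geq 0} c_{k,i}$, where $c_{k,i}$ is the part of $c_k$ on which $\sum_{l > k} c_l$ equals $i$. For fixed $i$, the central projections $c_{k,i}$ are orthogonal. So $y_i = \sum_k 2^k c_{k,i} r_k$ has abelian support, and the partial sums of $\sum y_i$ increase to $y$.

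We have $c_{k,i} \leq \sum_{l \geq k+i} c_{l,0}$. Fix $i$, and let $v_{kl}$ be a partial isometry from $c_{k,i} c_{l,0} r_l$ to $c_{k,i} c_{l,0} r_k$. Then $a_i = \sum_{l \geq k+i} 2^{(k-l)/2} v_{kl}$ satisfies $\|a_i\|^2 \leq 2^{-i}$ and $y_i = a_i y_0 a_i^*$. Therefore $\sum y_i$ converges in norm, necessarily to $y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:function}]
(1) By Proposition \ref{prop:dictionary}, we need only show that $\ce$ is not scattered if it is not order continuous. Take positive $y_k$ with order bounded partial sums and $\inf \|y_k\| > 0$, and a bounded sequence of positive functionals $g_k$ with $g_k(y_k) = 1$. The order convergent sums $J\alpha = \sum \alpha_k y_k$ define a positive operator $J : \ell_\infty \to \ce$.

Let $\mu$ be a Banach limit. The form $\mu(\alpha\beta)$ on $\ell_\infty \times \ell_\infty$ is not compact, as periodic Rademacher sequences show. It is dominated by the form $\la J\alpha, g_\beta \ra$, where $g_\beta(z) = \mu\big( (\beta_k g_k(z))_k \big)$. By Lemma \ref{lem:typeI}, the latter form is not compact either. For $\alpha, \beta \in [0,\one]$ we have $J\alpha \in [0, J\one]$ and $g_\beta \in [0, g_\one]$. So the identity of $\ce$ is not interval compact, and Proposition \ref{prop:interval}(1) shows that $\ce$ is not scattered.

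(2) Suppose $\ce_0 = \ce$, and fix $f \in \ce^\star_+$. Let $c$ be the central projection of $\pi_f(\M)''$ complementary to its type $I$ part. If $x \in \ce_+$ has abelian support $e$, then $\pi_f(e)$ is an abelian projection fixing $x^{1/2} \in H_f$. Thus $c x^{1/2} = 0$, and $(\kappa_f c)(x) = 0$. By density, $\kappa_f c = 0$. So $c = 0$, and $\ce$ is of type $I$.

Conversely, suppose $x \in \ce_+ \setminus \ce_0$, and let $e_k = \chi_{[2^k, 2^{k+1})}(x)$. Since $x/2 \leq \sum 2^k e_k \leq x$, we may assume that $x = \sum 2^k e_k$. Let $\D$ be the commutant in $\M$ of the projections $e_k$. Then $\I = \{ d \in \D : xd \in \ce_0 \}$ is a proper closed ideal of $\D$. By Lemma \ref{lem:abelian}, it contains all abelian projections of $\D$.

Every projection in a von Neumann algebra is the sum of two equivalent projections and an abelian one. Repeated halving therefore embeds the CAR algebra unitally into $\D/\I$. Since projections lift from quotients of von Neumann algebras, there are symmetries $s_k \in \D$ which anticommute modulo $\I$.

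If $-x = z + y + w$, with $z \geq 0$ and self-adjoint $y \in \ce_0$, then $0 \leq x \leq |y| + |w|$. By \eqref{eq:douglas}, $\|w\| \geq \dist(x,\ce_0) > 0$. The Hahn--Banach theorem now shows that, for some $C$, the set
$$
\mathcal{K} = \{ f \circ \iota_x : f \in \ce^\star_+, \ \|f\| \leq C, \ f|_{\ce_0} = 0, \ f(x) = 1 \}
$$
is not empty. It is a weak$^*$ compact convex set of states of $\M$, all of which vanish on $\I$. The maps $\varphi \mapsto \varphi(s_k \cdot s_k)$ preserve $\mathcal{K}$, and they commute on it by the Cauchy--Schwarz inequality. By the Markov--Kakutani theorem they have a common fixed point $\varphi$.

Thus $\varphi(s_k a) = \varphi(a s_k)$ for $a \in \M$, and $\varphi(s_k s_l) = 0$ for $k \neq l$. For a finitely supported unit vector $\alpha \in \ell_2$, the element $h = \one + \sum \alpha_k s_k$ satisfies $h^2 - 2h \in \I$. So $2\varphi(ah) = \varphi(hah) \geq 0$ for $a \geq 0$, and hence $\|(\varphi(a s_k))_k\|_2 \leq \varphi(a)$. Consequently, the non-compact form
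$$
\varphi(a) \varphi(b) + \sum_k \varphi(a s_k) \varphi(b s_k)
$$
lies between $0$ and $2 \varphi(a) \varphi(b)$. By Lemma \ref{lem:typeI}, $\varphi$ is not of type $I$, so neither is $\ce$.
\end{proof}

\subsection{A remark on mixed domination}

In Theorem \ref{thm:cp}(2) it is not enough for $T_i$ and $S_i$ to be completely positive, with $S_i - T_i$ merely positive. Consider the reduced $C^*$-algebra of the free group on infinitely many generators, with its trace $\tau$, and let $P_r \lambda(g) = r^{|g|} \lambda(g)$ for $0 < r < 1$. Haagerup \cite{Ha} proved that $P_r$ is completely positive, and that $\|a\| \leq (d+1) \|a\|_2$ when $a$ is supported on words of length $d$. Hence $P_{\sqrt{r}}$ is bounded from $L_2$ to $L_\infty$ and, by duality, from $L_1$ to $L_2$. This gives $0 \leq P_r \leq C \tau(\cdot) \one$. However, $r$ is an eigenvalue of $P_r$ of infinite multiplicity, so no power of $P_r$ is compact.

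We have not classified the spaces for this mixed variant of the problem. In particular, we do not know whether a completely positive, compactly dominated operator on $L_2$ of the hyperfinite $II_1$ factor must be compact.

\end{document}
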